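\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,color,framed}
\usepackage[margin=1.15in]{geometry}
\definecolor{shadecolor}{rgb}{0.92,0.92,0.86}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{\bf Outliers of random Hermitian matrices with a small-rank external source: direct proofs in the supercritical and subcritical regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}
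\maketitle

\begin{abstract}
Consider an $n\times n$ Hermitian matrix model with a regular one-band potential and an external source having one nonzero eigenvalue, of multiplicity $r$. For $r=\cO(n^\gamma)$, $\gamma<1$, Bertola, Buckingham, Lee and Pierce \cite{BBLP} proved that a supercritical source produces outliers governed by the $r\times r$ GUE kernel, and that for a subcritical source the kernel is exponentially small near the relevant saddle point. We give short proofs of both theorems, with their error terms, for every $r=o(n)$. No Riemann--Hilbert problem is used. In the supercritical regime we choose bases in which the Gram matrix is inverted by a Neumann series. In the subcritical regime the main step is one integration by parts on the unitary group.
\end{abstract}

\tableofcontents

\section{Introduction}

An external source adds a deterministic signal to a unitarily invariant random matrix, and the basic question is how the signal shows in the spectrum. The model is the probability measure on $n\times n$ Hermitian matrices proportional to
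\begin{equation}\label{model}
e^{-n\Tr(V({\bf M})-{\bf AM})}\,d{\bf M},\qquad
{\bf A}=\operatorname{diag}(\underbrace{a,\dots,a}_{r},\underbrace{0,\dots,0}_{n-r}).
\end{equation}
Throughout we write
\[
\kappa:=r/n,\qquad m:=n-r,\qquad w:=e^{-nV},\qquad \sqrt w:=e^{-nV/2}.
\]

For quadratic $V$ and small rank, P\'ech\'e \cite{Peche} found that a weak source does not affect the largest eigenvalue, while a strong one detaches $r$ eigenvalues that fluctuate like those of an $r\times r$ matrix from the Gaussian Unitary Ensemble (GUE). Bertola, Buckingham, Lee and Pierce \cite[Theorems 1.1 and 1.2]{BBLP} obtained the corresponding asymptotics of the correlation kernel for general one-band potentials, convex or not. The purpose of this paper is to prove their two theorems by simpler means.

\subsection{The supercritical and subcritical regimes}

Let $\mu$ be the equilibrium measure of $V$, with support $[\alpha,\beta]$, and let $g(z):=\int\log(z-s)\,d\mu(s)$. Adding a constant to $V$ does not change the model, so we may assume that $2\Re g=V$ on $[\alpha,\beta]$. The three effective potentials of \cite{BBLP} are then
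\begin{equation}
P_1:=2g-V,\qquad P_2:=g-V+az+l,\qquad P_3:=P_2-P_1=az+l-g,
\end{equation}
where $l$ is a real constant. They are real on $[\beta,\infty)$, and there $g'$ decreases strictly from $a_c:=g'(\beta)$ to $0$. So for $a>0$ the function $P_3$ has a unique minimum point $b^\star$ on $[\beta,\infty)$. If $a\ge a_c$ then $b^\star=\beta$. If $a<a_c$ then $b^\star>\beta$ and $g'(b^\star)=a$.

\begin{defn}
The model is {\bf supercritical} if $P_2$ attains its maximum over $(b^\star,\infty)$ at exactly one point $a^\star$, and $P_2(a^\star)>P_3(b^\star)$. In this case $l$ is fixed by $P_2(a^\star)=0$. The model is {\bf subcritical} if $a<a_c$ and $P_2<P_3(b^\star)$ on $[b^\star,\infty)$.
\end{defn}

Since $P_2(\beta)=P_3(\beta)$ and $P_2'(\beta)=a-a_c$, the first definition covers all three supercritical cases listed in \cite{BBLP}, including those with $a\le a_c$.

\subsection{The kernel and its connection to a Gram matrix}

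The eigenvalues of \eqref{model} form a biorthogonal ensemble \cite{ZJ,Borodin,BK}. Let $\phi_1,\dots,\phi_n$ be any basis of the polynomials of degree less than $n$. Let $\theta_1,\dots,\theta_n$ be any basis of the span of $x^j$ $(0\le j<m)$ and $x^je^{nax}$ $(0\le j<r)$. The correlation kernel is
\begin{equation}\label{kernel}
K_n(x,y)=\sqrt{w(x)}\sqrt{w(y)}\sum_{j,k=1}^n\phi_j(x)\,({\bf G}^{-1})_{jk}\,\theta_k(y),
\qquad {\bf G}_{kj}:=\int_\R\theta_k\phi_j\,w\,dx.
\end{equation}
It does not depend on the bases. Bleher and Kuijlaars \cite{BK} expressed this kernel through a $3\times3$ Riemann--Hilbert problem, and that expression is the $K_n$ of \cite{BBLP}.

The proof in \cite{BBLP} is a steepest descent analysis of that problem. It uses an equilibrium problem deformed by a pole whose order tends to infinity as $\gamma\to1$, a local coordinate obtained from a flow on a Banach manifold, and Airy and Hermite parametrices. We know of no other proof for growing $r$. Baik \cite{Baik} reduced $K_n$ to ordinary orthogonal polynomials and the inverse of an $r\times r$ matrix, and Gharakhloo, Kosmakov and Miyahara \cite{GKM} recently derived such reductions from the block triangular form of the Gram matrix. For fixed rank and distinct source eigenvalues, Baik and Wang \cite{BW1,BW2} found the limit laws of the top eigenvalues from Riemann--Hilbert asymptotics of ordinary orthogonal polynomials.

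We also use a block triangular form. The difficulty is to invert the $r\times r$ block when $r$ grows. We do this with Lagrange interpolation bases whose nodes are the images of the Hermite zeros under a conformal map. For the right map the block is ${\bf I}+\cO(\kappa)$, and the GUE kernel appears exactly, so that asymptotics of Hermite polynomials are not needed.

Several ingredients have precedents. A coordinate that makes the outlier weight Gaussian is central to \cite{BBLP}, and our equation for it is a discrete relative of the changes of variables in \cite{Shch,BFG}. The use of the Schauder--Tychonoff theorem for multiple orthogonality is due to Aptekarev \cite{Apt}. The contour integral \eqref{hermite-rem} does the job of the outer lenses of \cite{BBLP} and of a similar deformation in \cite{BW1}. The appendix follows Totik's method of discretizing potentials \cite{Totik}. In the subcritical regime we use a Schwinger--Dyson identity on the unitary group, a standard tool (see \cite{CGM}), to show that a spherical integral depends weakly on one eigenvalue below the threshold. At the level of the free energy this phenomenon is known from \cite{GM,HK}.

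\subsection{Assumptions and results}

\begin{assumption}\label{ass}
We require the following.
\begin{itemize}
\item[(i)] $a>0$ is fixed and $1\le r=o(n)$.
\item[(ii)] $V$ is real-analytic, and both $V(x)/\log(1+x^2)$ and $(V(x)-ax)/\log(1+x^2)$ tend to $+\infty$ as $|x|\to\infty$.
\item[(iii)] $V$ is one-band and regular in the sense of \cite{DKMVZ}: the density of $\mu$ lies between two positive multiples of $\sqrt{(s-\alpha)(\beta-s)}$, and $\Re P_1<0$ on $\R\setminus[\alpha,\beta]$.
\item[(iv)] In the supercritical regime, $c_\star:=-P_2''(a^\star)>0$.
\end{itemize}
\end{assumption}

These are the assumptions of \cite{BBLP}, with $r=\cO(n^\gamma)$ relaxed to $r=o(n)$. All estimates below are for large $n$ and are uniform in the indices that occur. The positive constants $C,c$ do not depend on $n$ and may change from line to line.

Let $H_j$ be the monic orthogonal polynomials for the weight $e^{-r\zeta^2/2}$. Their squared norms are\footnote{The constants $k_j$ are defined by the same integral in \cite{BBLP}; the power of $r$ in the value displayed there is misprinted.} $k_j=\sqrt{2\pi}\,j!\,r^{-j-1/2}$. Put $\psi_j:=k_j^{-1/2}H_je^{-r\zeta^2/4}$ and $\omega:=|\psi_r|+|\psi_{r-1}|$. The correlation kernel of the $r\times r$ GUE is
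\[
\mathsf K_r(\zeta,\zeta'):=\sum_{j<r}\psi_j(\zeta)\psi_j(\zeta')=\frac{K_r^{\rm GUE}(\zeta,\zeta')}{k_{r-1}},
\]
where, by the Christoffel--Darboux formula,
\[
K_r^{\rm GUE}(\zeta,\zeta')=\frac{H_r(\zeta)H_{r-1}(\zeta')-H_{r-1}(\zeta)H_r(\zeta')}{\zeta-\zeta'}\,e^{-\frac r4(\zeta^2+\zeta'^2)}.
\]
Near $a^\star$ let $\rho_0:=\sqrt{-2P_2}$ be the analytic branch with $\rho_0'(a^\star)=\sqrt{c_\star}$.

\begin{shaded}
\begin{thm}\label{thm-super}
Let Assumption \ref{ass} hold in the supercritical regime. On a fixed disk centered at $a^\star$ there are a conformal map $\rho=\rho_0+\cO(\kappa)$ and an analytic function $\mathcal P_3=P_3+\cO(\kappa)$, both real on the real axis, with the following property. Put $\zeta_x:=\rho(x)/\sqrt\kappa$. Then, uniformly for $x,y$ in the disk,
\begin{equation}\label{main}
K_n(x,y)=e^{-\frac n2\mathcal P_3(x)+\frac n2\mathcal P_3(y)}\sqrt{\frac{\rho'(x)\rho'(y)}{\kappa}}
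\Big(\mathsf K_r(\zeta_x,\zeta_y)+\cO\big(\sqrt\kappa\,\omega(\zeta_x)\omega(\zeta_y)+e^{-cn}\big)\Big).
\end{equation}
\end{thm}
\end{shaded}

The exponential prefactor cancels in all correlation functions. To gauge the error term, note that $\int_\R\omega^2\le4$, whereas $\int_\R\mathsf K_r(\zeta,\zeta)\,d\zeta=r$. The form in which the result is stated in \cite{BBLP} is a consequence.

\begin{cor}\label{cor}
In the same setting let $x,y=a^\star+\cO(\sqrt\kappa)$ be real. Let $\xi_x$ be any real number of the form $\sqrt{c_\star/\kappa}\,(x-a^\star)+\cO(\sqrt\kappa)$, likewise $\xi_y$, and let $c_n=c_\star+\cO(\sqrt\kappa)$. Then, uniformly,
\begin{equation}\label{original}
K_n(x,y)=e^{-\frac n2P_3(x)+\frac n2P_3(y)}\,\frac{\sqrt{c_n}}{k_{r-1}}\,\kappa^{-1/2}
\Big(K_r^{\rm GUE}(\xi_x,\xi_y)+\cO(\sqrt\kappa)\Big).
\end{equation}
\end{cor}

On compact sets the centered coordinate $\zeta-\zeta_0$ of \cite{BBLP} is an admissible $\xi$, and their constant $f''(0)$ is an admissible $c_n$. For $r=\cO(n^\gamma)$ we have $\sqrt\kappa=\cO(n^{-(1-\gamma)/2})$. Thus \eqref{original} is \cite[Theorem 1.1]{BBLP}. When $r$ grows, $k_{r-1}$ is exponentially small in $r$, and \eqref{main} is much more precise than \eqref{original}.

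\begin{shaded}
\begin{thm}\label{thm-sub}
Let Assumption \ref{ass}(i)--(iii) hold and let $a<a_c$, as is the case in the subcritical regime. Then $K_n(x,y)=\cO(e^{-cn})$, uniformly for $x,y$ in a fixed closed disk centered at $b^\star$.
\end{thm}
\end{shaded}

Decreasing $c$ gives the bound $\cO(n^{-(1-\gamma)/2}e^{-cn})$ of \cite[Theorem 1.2]{BBLP}. The sine and Airy limits on the band, which are remarked on in \cite{BBLP}, are not part of these two theorems and are not treated here.

\section{The supercritical regime}

Since $P_3(b^\star)<0$, we can fix $\epsilon>0$ and $b:=b^\star+3\epsilon$ so that $b+\epsilon<a^\star$ and $P_3(b\pm\epsilon)<0$. Put $J:=[\alpha-\epsilon,\beta+\epsilon]$. Fix an open disk $\D$ centered at $a^\star$, so small that on its closure $\Re z>b$, the functions $V$ and $\rho_0$ are analytic, and
\begin{equation}\label{disk}
|\rho_0'(z)-\sqrt{c_\star}|\le\tfrac12\sqrt{c_\star},\qquad\text{hence also}\qquad
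\Big|\frac{\rho_0(z)}{z-a^\star}-\sqrt{c_\star}\Big|\le\tfrac12\sqrt{c_\star}.
\end{equation}

\subsection{Orthogonal polynomials on the band}

We need only two rough estimates. The first is a weighted Bernstein--Walsh inequality, and does not involve the source.

\begin{lemma}\label{lem-BW}
If $f$ is a polynomial of degree less than $n$ and $z\notin[\alpha,\beta]$, then
\[
|f(z)|\le\frac{C\,|e^{ng(z)}|}{\dist(z,[\alpha,\beta])}\Big(\int_\alpha^\beta|f|^2w\,dx\Big)^{1/2}.
\]
\end{lemma}
\begin{proof}
The function $fe^{-ng}$ is analytic off $[\alpha,\beta]$, vanishes at infinity, and has boundary values of modulus $|f|\sqrt w$. Apply Cauchy's formula and the Cauchy--Schwarz inequality.
\end{proof}

Given $x_1,\dots,x_r\in\D\cap\R$, put
\begin{equation}\label{qdef}
q(z):=\prod_{i=1}^r(x_i-z),\qquad \langle f_1,f_2\rangle:=\int_Jf_1f_2\,q\,w\,dx.
\end{equation}
On $J$ we have $q>0$ and $\log q=\cO(r)$. Let $p_0,p_1,\dots$ be the orthonormal polynomials for \eqref{qdef}, with positive leading coefficients, and put $p:=p_m$. The zeros of $p$ are simple and lie in $J$.

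\begin{lemma}\label{lem-p}
On compact subsets of $\{\Re z>\beta+\epsilon\}$ we have $\log p=ng+\cO(r)$, uniformly in $x_1,\dots,x_r$.
\end{lemma}
\begin{proof}
Lemma \ref{lem-totik} gives a monic polynomial $Q$ of degree $m$ with $|Q|\le Ce^{m\Re g}$ on $\R$. Since $2\Re g\le V$, we have $\langle Q,Q\rangle\le e^{Cr}$. The monic orthogonal polynomial has the least norm, so the leading coefficient of $p$ is at least $e^{-Cr}$.

The function $u:=\log|p|-m\Re g$ is harmonic off $J$, including at infinity, and we have just shown that $u(\infty)\ge-Cr$. By Lemma \ref{lem-BW}, $u\le Cr$ on any fixed curve surrounding $J$, and hence outside it. Harnack's inequality for $Cr-u$ gives $u=\cO(r)$ on compact sets disjoint from $J$. In the half-plane, $\log p-mg$ has real part $u$ and is real on the real axis, so it is also $\cO(r)$ on compact sets. Finally, $ng-mg=rg=\cO(r)$ there.
\end{proof}

\subsection{The local coordinate near $a^\star$}

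Let $h_j(t):=\kappa^{-1/4}\psi_j(t/\sqrt\kappa)$ be the orthonormal Hermite functions for the weight $e^{-nt^2/2}$. The zeros $t_1,\dots,t_r$ of $h_r$ lie in $[-2\sqrt\kappa,2\sqrt\kappa]$, and
\begin{equation}\label{hr}
h_r(t)^2=\sqrt{\frac n{2\pi}}\;\frac{n^r}{r!}\;e^{-nt^2/2}\prod_{i=1}^r(t-t_i)^2,\qquad
1\le\frac{n^r}{r!}\le\Big(\frac e\kappa\Big)^r=e^{o(n)}.
\end{equation}
We now choose the points $x_i$.

\begin{prop}\label{prop-rho}
There are an analytic function $\rho=\rho_0+\cO(\kappa)$ on $\D$, real on $\D\cap\R$, real points $x_i=a^\star+\cO(\sqrt\kappa)$ with $\rho(x_i)=t_i$, and a constant $N>0$ with $\log N=o(n)$, such that
\begin{equation}\label{key}
p(z)\,q(z)^2\,w(z)\,e^{n(az+l)}=N\,h_r(\rho(z))^2,\qquad z\in\D.
\end{equation}
\end{prop}
\begin{proof}
Let $\mathcal C$ be the set of analytic functions $\rho$ on $\D$ that are real on $\D\cap\R$ and satisfy $|\rho-\rho_0|\le\sqrt\kappa$. It is convex, and by Montel's theorem it is compact for locally uniform convergence. The estimates that follow are uniform over $\mathcal C$.

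Let $\rho\in\mathcal C$. By \eqref{disk} and Rouch\'e's theorem, $\rho-t_i$ has exactly one zero $x_i$ in $\D$. It is real, and $x_i=a^\star+\cO(\sqrt\kappa)$. These points determine $q$ and $p$. The estimate
\[
\frac{\rho(z)-t_i}{z-x_i}=\frac{\rho_0(z)}{z-a^\star}+\cO(\sqrt\kappa)
\]
is clear near $\partial\D$, and so holds in $\D$ by the maximum principle. By \eqref{disk}, the left side has a bounded principal logarithm. Lemma \ref{lem-p} therefore gives
\[
F(z):=V(z)-az-l-\frac1n\log p(z)+\frac2n\sum_{i=1}^r\log\frac{\rho(z)-t_i}{z-x_i}
=\frac12\rho_0(z)^2+\cO(\kappa),\qquad z\in\D.
\]
By Cauchy's estimate and Rouch\'e's theorem, $F'$ has exactly one zero $z_0$ in the concentric disk of half the radius. It is real, $z_0=a^\star+\cO(\kappa)$, and $F(z_0)=\cO(\kappa)$. The maximum principle again gives
\[
\frac{2(F(z)-F(z_0))}{(z-z_0)^2}=\Big(\frac{\rho_0(z)}{z-a^\star}\Big)^2+\cO(\kappa),\qquad z\in\D.
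\]
Let $\widetilde\rho(z)$ be $z-z_0$ times the principal square root of the left side. Then $\widetilde\rho=\rho_0+\cO(\kappa)$, so $\widetilde\rho\in\mathcal C$ for large $n$.

For fixed $n$, each of $x_i$, $p$, $F$, $z_0$ and $\widetilde\rho$ depends continuously on $\rho$. By the Schauder--Tychonoff theorem, the continuous map $\rho\mapsto\widetilde\rho$ of the compact convex set $\mathcal C$ into itself has a fixed point. For it, $F=F(z_0)+\rho^2/2$. Multiplying by $-n$, exponentiating and using \eqref{hr} gives \eqref{key}, with $N=e^{-nF(z_0)}\sqrt{2\pi/n}\;r!/n^r$.
\end{proof}

From now on $\rho$, $x_i$, $q$ and $p$ are those of Proposition \ref{prop-rho}. Put
\[
\mathcal P_3:=az+l-\tfrac1n\log p,\qquad \chi:=(-1)^r\sqrt N\,e^{-n\mathcal P_3/2}.
\]
Lemma \ref{lem-p} gives $\mathcal P_3=P_3+\cO(\kappa)$ on $\D$. Taking a square root in \eqref{key} yields
\begin{equation}\label{split}
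p\,q\,\sqrt w=\chi\,h_r(\rho),\qquad N^{-1}q\,e^{n(az+l)}\sqrt w=\chi^{-1}h_r(\rho).
\end{equation}

On the disk of half the radius, $\rho'$ is bounded and $\Re\rho'\ge\sqrt{c_\star}/3$. So $\rho$ is conformal and uniformly bi-Lipschitz there, and its inverse $T$ is defined on a fixed disk $|t|<3\tau$. We call a function of one or two variables {\it tame} if it is analytic, and bounded uniformly in $n$, when each variable has modulus less than $2\tau$. By the maximum principle, any $E$ analytic in $|s|<2\tau$ satisfies
\begin{equation}\label{lip}
\Big|\frac{E(t)-E(s)}{t-s}\Big|\le\frac2\tau\sup|E|,\qquad |t|\le\tau,\quad|s|<2\tau.
\end{equation}

\subsection{Choice of bases}

Our model is the family
\[
e_i(t):=\frac{h_r(t)}{\sqrt n\,(t-t_i)},\qquad i=1,\dots,r,
\]
in the span of $h_0,\dots,h_{r-1}$. These functions are pairwise orthogonal, because $H_r$ is orthogonal to polynomials of lower degree. The identity $H_r'=rH_{r-1}$ gives the first formula in
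\begin{equation}\label{esum}
\sum_{i=1}^re_i=\sqrt r\,h_{r-1},\qquad \sum_{i=1}^re_i(t)e_i(s)=\sum_{j<r}h_j(t)h_j(s).
\end{equation}
The $e_i$ have the same leading coefficient, hence the same component along $h_{r-1}$, which must be $r^{-1/2}$. So $\int e_i^2=\sqrt r\int e_ih_{r-1}=1$. The $e_i$ are thus an orthonormal basis of the span, which gives the second formula.

To imitate this family, define for $x,z\in\D$
\[
B(x,z):=\frac1{p(x)}\sum_{j<m}p_j(x)\Big\langle p_j,\frac{p}{\,\cdot-z}\Big\rangle .
\]
This analytic function is bounded uniformly in $n$. Indeed, the three-term recurrence reads
\[
(x-{\bf J})\,(p_0(x),\dots,p_{m-1}(x))^{T}=(0,\dots,0,a_mp(x))^{T},
\]
where ${\bf J}$ is real symmetric with spectrum in $J$, and $|a_m|\le\max_{s\in J}|s|$. Hence $\sum_{j<m}|p_j(x)|^2\le C|p(x)|^2$ on $\D$. The inequalities of Cauchy--Schwarz and Bessel now give $|B|\le C$.

For $i=1,\dots,r$ put $\sigma_i:=\sqrt{T'(t_i)/n}$ and
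\begin{equation}\label{bases}
\Phi_i(x):=\sigma_i\,p(x)q(x)\Big(\frac1{x-x_i}-B(x,x_i)\Big),\qquad
\Psi_i(x):=\frac{\sigma_i}N\,\frac{q(x)}{x-x_i}\,e^{n(ax+l)}.
\end{equation}
Then $\Phi_i$ is a polynomial of degree less than $n$, and $\Phi_i/q$ is the component of $\sigma_ip/(\,\cdot-x_i)$ orthogonal to $p_0,\dots,p_{m-1}$. Let $\widetilde\Psi_i$ be $\Psi_i$ minus its Lagrange interpolation polynomial at the $m$ zeros of $p$. In \eqref{kernel} we take
\begin{equation}\label{choice}
(\phi_j)=(qp_0,\dots,qp_{m-1};\,\Phi_1,\dots,\Phi_r),\qquad
(\theta_k)=(p_0,\dots,p_{m-1};\,\widetilde\Psi_1,\dots,\widetilde\Psi_r).
\end{equation}
These lie in the correct spaces. They are bases because ${\bf G}$ will turn out to be invertible.

With $x=T(t)$, the identities \eqref{split} give
\begin{equation}\label{uv}
\begin{aligned}
\sqrt{T'(t)}\sqrt{w(x)}\,\Phi_i(x)&=\chi(x)\,u_i(t),& u_i(t)&:=e_i(t)+n^{-1/2}h_r(t)E_1(t,t_i),\\
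\sqrt{T'(t)}\sqrt{w(x)}\,\Psi_i(x)&=\chi(x)^{-1}v_i(t),\quad& v_i(t)&:=e_i(t)+n^{-1/2}h_r(t)E_2(t,t_i),
\end{aligned}
\end{equation}
where
\[
E_2(t,s):=\frac{\sqrt{T'(t)T'(s)}}{T(t)-T(s)}-\frac1{t-s},\qquad
E_1(t,s):=E_2(t,s)-\sqrt{T'(t)T'(s)}\,B(T(t),T(s)).
\]
The singularity at $t=s$ is removable, and the maximum principle in $|t|\le5\tau/2$ shows that $E_1$ and $E_2$ are tame.

\subsection{Analysis of the Gram matrix}

In this subsection and the next, $f$ and $f_1$ stand for any of the polynomials $p_0,\dots,p_m$, $qp_0,\dots,qp_{m-1}$, $\Phi_1,\dots,\Phi_r$. Each has degree less than $n$ and satisfies $\int_Jf^2w\le e^{Cr}$. Lemma \ref{lem-BW} and \eqref{bases} give
\begin{equation}\label{size}
\begin{aligned}
|f(z)|&\le e^{o(n)}(1+|z|)^{-1}|e^{ng(z)}|,&&z\in\D\cup(\R\setminus J),\\
|\Psi_i(z)|&\le e^{o(n)}(1+|z|)^{r}\,|e^{n(az+l)}|,\quad&&z\in\C.
\end{aligned}
\end{equation}
Since $\Re P_1\le-c$ on $\R\setminus J$, it follows that
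\begin{equation}\label{tails}
\int_{\R\setminus J}|ff_1|\,w\,dx=\cO(e^{-cn}),\qquad \int_\R|ff_1|\,w\,dx\le e^{o(n)}.
\end{equation}
The next lemma says that subtracting the interpolant amounts to cutting $\Psi_i$ off at $b$.

\begin{lemma}\label{lem-cut}
Uniformly for $x\in\C$, we have $\widetilde\Psi_i(x)=\Psi_i(x){\bf 1}_{\Re x>b}+\cO(e^{-cn})\,p(x)$.
\end{lemma}
\begin{proof}
Put $b':=b-\epsilon$ if $\Re x>b$, and $b':=b+\epsilon$ otherwise. Hermite's remainder formula is
\begin{equation}\label{hermite-rem}
\widetilde\Psi_i(x)=\Psi_i(x){\bf 1}_{\Re x>b}+\frac{p(x)}{2\pi{\rm i}}\int_{b'-{\rm i}\infty}^{b'+{\rm i}\infty}\frac{\Psi_i(z)\,dz}{p(z)(z-x)};
\end{equation}
it is verified by closing the contour to the left and taking residues. On the contour $|z-x|\ge\epsilon$. Since the zeros of $p$ lie in $J$, we also have $|p(z)|\ge p(b')(1+c(\Im z)^2)^{m/2}$ there. By \eqref{size} and Lemma \ref{lem-p}, the integral has modulus at most $e^{nP_3(b')+o(n)}$, and $P_3(b')<0$.
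\end{proof}

\begin{prop}\label{prop-gram}
There are a tame function $S$ and an $r\times m$ matrix ${\bf X}$ with $\|{\bf X}\|\le e^{o(n)}$ such that the Gram matrix of \eqref{choice} is
\[
{\bf G}=\begin{pmatrix}{\bf I}_m&{\bf 0}\\ {\bf X}&{\bf I}_r+{\bf S}\end{pmatrix}+\cO(e^{-cn}),\qquad
{\bf S}_{ij}:=\frac1nS(t_i,t_j).
\]
\end{prop}
\begin{proof}
It is enough to estimate each entry. The two upper blocks would be exactly ${\bf I}_m$ and ${\bf 0}$ if the integrals were taken over $J$, and \eqref{tails} bounds the rest.

For the lower blocks put $U:=T([-\tau,\tau])$, which contains a fixed real neighborhood of $a^\star$. By \eqref{size}, $|f\Psi_i|\,w\le e^{o(n)}(1+|x|)^re^{nP_2(x)}$ for $x>b$. Supercriticality and Assumption \ref{ass}(ii) give $P_2\le0$ on $U$ and $P_2\le-c\log(2+|x|)$ on $[b,\infty)\setminus U$. With Lemma \ref{lem-cut} and \eqref{tails} we obtain
\[
\int_\R\widetilde\Psi_if\,w\,dx=\int_U\Psi_if\,w\,dx+\cO(e^{-cn}),
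\]
and the right side has modulus at most $e^{o(n)}$. This bounds ${\bf X}$.

For $f=\Phi_j$, the last integral equals $\int_{-\tau}^\tau v_iu_j\,dt$ by \eqref{uv}, and
\[
v_iu_j=e_ie_j+\frac{h_r^2}n\Big(\frac{E_1(t,t_j)}{t-t_i}+\frac{E_2(t,t_i)}{t-t_j}+E_2(t,t_i)E_1(t,t_j)\Big).
\]
We know that $\int_\R e_ie_j\,dt=\delta_{ij}$ and $\int_\R h_r^2\,(t-t_i)^{-1}dt=0$. By \eqref{hr}, restricting these integrals to $[-\tau,\tau]$ changes them by $\cO(e^{-cn})$. Hence $\int_{-\tau}^\tau v_iu_j\,dt=\delta_{ij}+\frac1nS(t_i,t_j)+\cO(e^{-cn})$, where
\[
S(s,s'):=\int_{-\tau}^\tau h_r(t)^2\Big(\frac{E_1(t,s')-E_1(s,s')}{t-s}+\frac{E_2(t,s)-E_2(s',s)}{t-s'}+E_2(t,s)E_1(t,s')\Big)dt.
\]
This function is tame, by \eqref{lip} and $\int h_r^2=1$.
\end{proof}

\subsection{The supercritical kernel and proof of Theorem \ref{thm-super}}

\begin{proof}[Proof of Theorem \ref{thm-super}]
We first invert the lower block. Put $S_1:=S$ and $S_{k+1}(s,s'):=\frac1n\sum_iS_k(s,t_i)S(t_i,s')$. Then $({\bf S}^k)_{ij}=\frac1nS_k(t_i,t_j)$ and $\sup|S_k|\le C^k\kappa^{k-1}$. The Neumann series therefore gives
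\begin{equation}\label{neumann}
\big(({\bf I}_r+{\bf S})^{-1}\big)_{ij}=\delta_{ij}+\frac1n\widetilde S(t_i,t_j),\qquad
\text{with }\ \widetilde S:=\sum_{k\ge1}(-1)^kS_k\ \text{ tame}.
\end{equation}
So the triangular matrix in Proposition \ref{prop-gram} has an inverse of norm at most $e^{o(n)}$. Hence ${\bf G}$ is invertible, and
\[
{\bf G}^{-1}=\begin{pmatrix}{\bf I}_m&{\bf 0}\\ -({\bf I}_r+{\bf S})^{-1}{\bf X}&({\bf I}_r+{\bf S})^{-1}\end{pmatrix}+\cO(e^{-cn}).
\]
Insert this in \eqref{kernel}, with $x=T(t)$, $y=T(s)$ and $|t|,|s|\le\tau$. By Lemma \ref{lem-cut} and \eqref{uv},
\begin{equation}\label{almost}
K_n(x,y)=\frac{\chi(x)}{\chi(y)}\sqrt{\rho'(x)\rho'(y)}\,\sum_{i,j}u_i(t)\Big(\delta_{ij}+\frac1n\widetilde S(t_i,t_j)\Big)v_j(s)+R(x,y).
\end{equation}
Apart from the factor $\sqrt{w(x)}\sqrt{w(y)}$, the remainder $R$ consists of $\cO(n^2)$ terms, each bounded by $e^{o(n)}|f(x)f_1(y)|$ or by $Ce^{-cn}|f(x)\Psi_j(y)|$. By \eqref{size},
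\[
|R(x,y)|\le e^{o(n)}\big|e^{\frac n2(P_1(x)+P_1(y))}\big|\,\big(1+e^{-cn}|e^{nP_3(y)}|\big).
\]
At $x=y=a^\star$ the two exponential rates are $P_1(a^\star)<0$ and $P_2(a^\star)-c=-c<0$. Also $\chi(y)/\chi(x)=e^{\frac n2(P_3(x)-P_3(y))+o(n)}$. By continuity of $P_1$ and $P_3$, we have $R(x,y)\chi(y)/\chi(x)=\cO(e^{-cn})$ on a sufficiently small fixed disk centered at $a^\star$.

It remains to evaluate the sum in \eqref{almost}. Put $\Omega:=|h_r|+|h_{r-1}|$. For $E$ analytic in the disk of radius $2\tau$, \eqref{esum} and \eqref{lip} give
\begin{equation}\label{sumest}
\frac1{\sqrt n}\sum_ie_i(t)E(t_i)=\sqrt\kappa\,h_{r-1}(t)E(t)-\frac{h_r(t)}n\sum_i\frac{E(t)-E(t_i)}{t-t_i}
=\cO\big(\sqrt\kappa\,\Omega(t)\sup|E|\big).
\end{equation}
The same bound holds with $u_i$ or $v_i$ in place of $e_i$, since the sum changes by $\cO(\kappa|h_r(t)|\sup|E|)$. Applying it once in $i$ and once in $j$ shows that the terms with $\widetilde S$ contribute $\cO(\kappa\,\Omega(t)\Omega(s))$. It also gives
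\begin{align*}
\sum_iu_i(t)v_i(s)-\sum_ie_i(t)e_i(s)
&=\frac{h_r(s)}{\sqrt n}\sum_ie_i(t)E_2(s,t_i)+\frac{h_r(t)}{\sqrt n}\sum_iv_i(s)E_1(t,t_i)\\
&=\cO\big(\sqrt\kappa\,\Omega(t)\Omega(s)\big).
\end{align*}
By \eqref{esum}, the sum in \eqref{almost} is therefore
\[
\sum_{j<r}h_j(t)h_j(s)+\cO\big(\sqrt\kappa\,\Omega(t)\Omega(s)\big)
=\kappa^{-1/2}\Big(\mathsf K_r(\zeta_x,\zeta_y)+\cO\big(\sqrt\kappa\,\omega(\zeta_x)\omega(\zeta_y)\big)\Big).
\]
This proves \eqref{main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $x,y=a^\star+\cO(\sqrt\kappa)$, Taylor's formula and Cauchy's estimates give
\[
\zeta_x=\xi_x+\cO(\sqrt\kappa),\qquad \rho'(x)=\sqrt{c_n}+\cO(\sqrt\kappa),\qquad
n(\mathcal P_3-P_3)\big|_y^x=\cO(r\sqrt\kappa).
\]
For $j\le r$, the Hermite functions $\psi_j$ and their derivatives are $\cO(r^C)$ on $\R$. So replacing $\zeta$, $\rho'$, $\mathcal P_3$ in \eqref{main} by $\xi$, $\sqrt{c_n}$, $P_3$ leaves a total error $\cO(\sqrt\kappa\,r^Ce^{Cr\sqrt\kappa})$ inside the parentheses. Factoring out $1/k_{r-1}$ multiplies this error by $k_{r-1}$, which is $\cO(e^{-r})$ by Stirling's formula. The product is $\cO(\sqrt\kappa)$.
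\end{proof}

\section{The subcritical regime}

Only an upper bound is needed here, and we obtain it without inverting ${\bf G}$. Let $\Pi$ be a Haar-distributed orthogonal projection of rank $r$ in $\C^n$, and let
\[
\cI(\lambda_1,\dots,\lambda_n):=\mathbb E\exp\Big(na\sum_{j=1}^n\lambda_j\Pi_{jj}\Big).
\]
Note that $0\le\Pi_{jj}\le1$ and $\sum_j\Pi_{jj}=r$. The unordered eigenvalues of \eqref{model} have density $Z^{-1}\cI\,\Delta^2\prod_jw(\lambda_j)$, where $\Delta$ is the Vandermonde determinant. For $\lambda\in\R^{n-1}$ put
\[
W(x,y;\lambda):=Z^{-1}\sqrt{w(x)}\sqrt{w(y)}\;\cI(\lambda,y)\,\Delta(\lambda)^2\prod_{j<n}(x-\lambda_j)(y-\lambda_j)w(\lambda_j),
\]
so that $W(y,y;\lambda)$ is that density at $(\lambda,y)$. Then
\begin{equation}\label{KW}
K_n(x,y)=n\int_{\R^{n-1}}W(x,y;\lambda)\,d\lambda .
\end{equation}
Indeed, $\Delta$ is a constant multiple of $\det[\phi_j(\lambda_i)]$, and by the Harish-Chandra--Itzykson--Zuber formula $\cI\Delta$ is a constant multiple of $\det[\theta_k(\lambda_i)]$ (see \cite{BK}). Expand the first determinant at $(\lambda,x)$ and the second at $(\lambda,y)$ along their last rows. Integration in $\lambda$ produces the cofactors of ${\bf G}$, by Andr\'eief's identity. So the two sides of \eqref{KW} are proportional, and both have trace $n$.

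\subsection{The spherical integral and the empirical measure}

\begin{lemma}\label{lem-SD}
Fix $z>\beta$ and $\eta>0$, and put $\varphi_1(s):=1/(z-\min\{s,\beta\})$. If $\lambda\in\R^{n-1}$ satisfies $\sum_{j<n}\varphi_1(\lambda_j)\ge n(a+\eta)$, then $\cI(\lambda,z)\le e^{Cr}\,\cI(\lambda,\alpha)$, with $C$ independent of $\lambda$.
\end{lemma}
\begin{proof}
Let $\Lambda:=\operatorname{diag}(\lambda,z)$, and let $\mathbb E_z$ be the expectation for the law of $\Pi$ reweighted by $e^{na\Tr\Lambda\Pi}$. The Haar law is invariant under $\Pi\mapsto e^{tY}\Pi e^{-tY}$ for anti-Hermitian $Y$. Differentiating $\mathbb E(\Pi_{jn}e^{na\Tr\Lambda\Pi})$ along this flow gives
\[
\mathbb E_z\big([Y,\Pi]_{jn}+na\,\Pi_{jn}\Tr(\Lambda[Y,\Pi])\big)=0 .
\]
This is complex-linear in $Y$, so it holds for all matrices $Y$. For the matrix unit in position $(j,n)$, $j<n$, it reads
\[
\mathbb E_z(\Pi_{nn}-\Pi_{jj})=na\,(z-\lambda_j)\,\mathbb E_z|\Pi_{jn}|^2 .
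\]
Multiply by $\varphi_1(\lambda_j)$ and sum over $j<n$. Since $(z-s)\varphi_1(s)\le1$ and $\sum_{j\le n}|\Pi_{jn}|^2=\Pi_{nn}$, we get
\[
\Big(\sum_{j<n}\varphi_1(\lambda_j)-na\Big)\mathbb E_z\Pi_{nn}\le\sum_{j<n}\varphi_1(\lambda_j)\,\mathbb E_z\Pi_{jj}\le\frac r{z-\beta}.
\]
Thus the convex function $y\mapsto\log\cI(\lambda,y)$ has derivative $na\,\mathbb E_z\Pi_{nn}\le ar/(\eta(z-\beta))$ at $y=z$. The same bound on the derivative then holds on $[\alpha,z]$.
\end{proof}

We use the following consequence of the large deviation principle for ensembles {\it without} source (\cite{BAG}; \cite[Section 2.6.1]{AGZ}). Let $Z_k^{-1}\Delta^2\prod_je^{-kV(\lambda_j)}$ be the normalized density on $\R^k$. Then $k^{-2}\log Z_k$ has a finite limit. Moreover, for bounded continuous $\varphi$ and $\eta>0$, the event $|\frac1k\sum_j\varphi(\lambda_j)-\int\varphi\,d\mu|>\eta$ has probability $\cO(e^{-ck^2})$. A source of rank $o(n)$ preserves this bound.

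\begin{lemma}\label{lem-LD}
For bounded continuous $\varphi$ and $\eta>0$, the event $\mathcal B:=\{|\frac1n\sum_{j\le n}\varphi(\lambda_j)-\int\varphi\,d\mu|>\eta\}$ has probability $\cO(e^{-cn^2})$ in the model \eqref{model}.
\end{lemma}
\begin{proof}
We have $\cI\le\sum_L\exp(na\sum_{j\in L}\lambda_j)$, where $L$ runs over the sets of $r$ indices. In the term for $L$, use $(s-s')^2\le(1+s^2)(1+s'^2)$ on every factor of $\Delta^2$ involving an index in $L$. By Assumption \ref{ass}(ii), each variable in $L$ then integrates to at most $e^{Cn}$, and each of the other $m$ variables carries the weight $(1+s^2)^re^{-nV(s)}\le e^{Cr}e^{-mV(s)}$. On $\mathcal B$, the average of $\varphi$ over these $m$ variables differs from $\int\varphi\,d\mu$ by more than $\eta/2$. Hence
\[
Z\,\mathbb P(\mathcal B)\le2^ne^{Cnr}Z_m\,e^{-cm^2}.
\]
In the $n$-point ensemble without source, the mean eigenvalue density is $w$ times the sum of the squares of the first $n$ orthonormal polynomials for $w$. By Lemma \ref{lem-BW}, with probability tending to one no eigenvalue lies below $\alpha-1$. On that event $\cI\ge e^{nra(\alpha-1)}$, so $Z\ge e^{-Cnr}Z_n$. The lemma follows because $nr=o(n^2)$ and $Z_m/Z_n=e^{o(n^2)}$.
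\end{proof}

\subsection{The subcritical kernel and proof of Theorem \ref{thm-sub}}

\begin{proof}[Proof of Theorem \ref{thm-sub}]
We compare $W(x,y;\lambda)$ with the probability density $\overline W(\lambda):=\int_\R W(s,s;\lambda)\,ds$. Let $\delta>0$ be small, let $|x-b^\star|,|y-b^\star|\le\delta$, and put $z:=b^\star-\delta>\beta$. Then $\int\varphi_1\,d\mu=g'(z)>a$.

Let $\nu$ be the uniform probability measure on $[\alpha,\beta]$. The function
\[
\varphi_2(t):=2\log(|b^\star-t|+\delta)-2\int\log|s-t|\,d\nu(s)
\]
is bounded and continuous on $\R$. Since $2\Re g=V$ on the band, $\int\varphi_2\,d\mu=2g(b^\star+\delta)-\int V\,d\nu$.

To bound $W$ from above, use $|\cI(\lambda,y)|\le e^{2na\delta}\cI(\lambda,z)$ and $|x-\lambda_j|,|y-\lambda_j|\le|b^\star-\lambda_j|+\delta$. To bound $\overline W$ from below, restrict $s$ to $[\alpha,\beta]$, use $\cI(\lambda,s)\ge\cI(\lambda,\alpha)$, and apply Jensen's inequality:
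\[
\int w(s)\prod_{j<n}(s-\lambda_j)^2\,d\nu(s)\ge\exp\Big(-n\int V\,d\nu+2\sum_{j<n}\int\log|s-\lambda_j|\,d\nu(s)\Big).
\]
Together these give, with $C$ independent of $\delta$,
\begin{equation}\label{ratio}
|W(x,y;\lambda)|\le C\,\overline W(\lambda)\,\frac{\cI(\lambda,z)}{\cI(\lambda,\alpha)}
\exp\Big(nP_1(b^\star)+Cn\delta+\sum_{j<n}\varphi_2(\lambda_j)-n\int\varphi_2\,d\mu\Big).
\end{equation}
Recall that $P_1(b^\star)<0$. Fix $\delta$ with $C\delta\le\frac14|P_1(b^\star)|$, and then fix $\eta>0$ with $\eta\le\frac14|P_1(b^\star)|$ and $a+2\eta\le g'(z)$.

Suppose that $|\frac1n\sum_{j<n}\varphi_k(\lambda_j)-\int\varphi_k\,d\mu|\le\eta$ for $k=1,2$. Then Lemma \ref{lem-SD} applies, and the right side of \eqref{ratio} is at most $e^{-cn}\overline W(\lambda)$. For all other $\lambda$ it is at most $e^{Cn}\overline W(\lambda)$, because $\varphi_2$ is bounded and $\cI(\lambda,z)\le e^{na(z-\alpha)}\cI(\lambda,\alpha)$. Omitting one eigenvalue changes the averages by $\cO(1/n)$, so by Lemma \ref{lem-LD} these other $\lambda$ have $\overline W$-probability $\cO(e^{-cn^2})$. Now \eqref{KW} gives $|K_n(x,y)|\le n(e^{-cn}+e^{Cn-cn^2})$, which proves the theorem.
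\end{proof}

\appendix
\section{The comparison polynomial in Lemma \ref{lem-p}}

The construction is Totik's \cite{Totik}. We include the estimate to keep the proof self-contained.

\begin{lemma}\label{lem-totik}
For every $m\ge1$ there is a real monic polynomial $Q$ of degree $m$ with $|Q|\le Ce^{m\Re g}$ on $\R$, where $C$ does not depend on $m$.
\end{lemma}
\begin{proof}
Cut $[\alpha,\beta]$ into consecutive intervals $I_1,\dots,I_m$ of $\mu$-measure $1/m$. By Assumption \ref{ass}(iii), the length $|I_k|$ is comparable to $m^{-2/3}\min\{k,m+1-k\}^{-1/3}$, and the density of $m\mu$ on $I_k$ is at most $C/|I_k|$. Let $s_k:=m\int_{I_k}s\,d\mu(s)$ and $Q(x):=\prod_k(x-s_k)$. For real $x$,
\[
\log|Q(x)|-m\Re g(x)=\sum_{k=1}^mL_k,\qquad L_k:=m\int_{I_k}\log\frac{|x-s_k|}{|x-s|}\,d\mu(s).
\]
Put $d_k:=\dist(x,I_k)/|I_k|$. If $d_k\le1$, then
\[
L_k\le\frac C{|I_k|}\int_{I_k}\log\frac{2|I_k|}{|x-s|}\,ds\le C .
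\]
If $d_k>1$, expand the logarithm about $s=s_k$. The linear term integrates to zero, so $L_k\le d_k^{-2}$. In both cases $L_k\le C(1+d_k)^{-2}$.

Let $I_j$ be an interval nearest to $x$, and let $|j-k|\ge2$. Between $I_j$ and $I_k$ lie $|j-k|-1$ intervals, each of length at least $c\,|I_k|\,|j-k|^{-1/3}$. Hence $d_k\ge c\,|j-k|^{2/3}$, and $\sum_kL_k\le C\sum_k(1+|j-k|)^{-4/3}\le C$.
\end{proof}

\end{document}
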